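\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathbf i}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pf}[1]{\medskip\noindent{\sc Proof of #1}:}

\begin{document}

\title{Minimax estimation of Hurst eigenvalues for high-dimensional operator fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
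\maketitle

\begin{abstract}
We determine when, and how accurately, the scaling exponents of an $n$-variate operator fractional Brownian motion can be recovered from $\nu$ discrete time measurements. The mixing matrix is unknown and arbitrary, the latent components may be correlated, and no eigenvalue gaps are assumed. All exponents can be estimated consistently if and only if $n/\nu\to0$. For $n\ge L:=\log(\nu/n)$, the minimax rate is $\sqrt{n/\nu}$ for independent components, $\exp(-\Theta(\sqrt L))$ for correlated components with real Hurst eigenvalues, and $1/L$ when complex Hurst eigenvalues are also allowed. The second rate is attained by extrapolating the wavelet spectrum to scales at which it cannot be measured. The empirical distribution of the exponents can be estimated consistently if and only if $\limsup n/\nu\le1$. Beyond this threshold, we find the exact limit of its minimax risk.
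\end{abstract}

\section{Introduction}

A centered Gaussian process $B_H=\{B_H(t)\}_{t\in\R}$ in $\R^n$ with stationary increments is called an operator fractional Brownian motion (OFBM) if
\begin{equation}\label{e:oss}
\{B_H(ct)\}_{t\in\R}\stackrel{\mathcal L}{=}\{c^HB_H(t)\}_{t\in\R},\quad c>0,
\end{equation}
for some $n\times n$ Hurst matrix $H$, where $c^H=\exp(H\log c)$. Its scaling exponents are the real parts $h_1\le\dots\le h_n$ of the eigenvalues of $H$. If $H=P\diag(h_1,\dots,h_n)P^{-1}$, then $B_H=PX$, where the entries of the latent process $X$ are possibly correlated fractional Brownian motions (FBMs). Since the mixing matrix $P$ is unknown, the exponents cannot be read off the entries of $B_H$.

Abry and Didier (2018a, 2018b) showed that they can be read off the eigenvalues of sample wavelet variance matrices at coarse scales. In fixed dimension, rescaled wavelet log-eigenvalues are consistent for time reversible OFBM, and a regression on them is asymptotically normal when the Hurst eigenvalues are real and simple. Abry et al.\ (2019) treat independent latent components by jointly diagonalizing two wavelet variances, and Lucas et al.\ (2023) reduce the bias caused by eigenvalue repulsion.

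In network traffic, neuroscience and macroeconomics, the number $n$ of series is often not small compared with the sample size $\nu$. This has led to a theory of large wavelet random matrices. Abry, Boniece et al.\ (2023, 2024) study a fixed number of scaling laws embedded in high-dimensional noise. The results closest to ours are those of Abry, Didier et al.\ (2024, 2025), who let the number of scaling laws grow and consistently estimate the distribution of the exponents. They assume independent components, finitely many distinct exponents, singular values of $P$ of order $\nu^{o(1)}$, and a growth condition that forces $n=o(\nu^{1/3})$. These works leave two questions open. How large can $n$ be? What is the best possible accuracy?

In this paper, we answer both questions with no condition on $P$ other than invertibility. The correlation among latent components is limited only by a bound $\kappa$ on a condition number. Let $L=\log(\nu/n)$ be large and let $n\ge L$. Theorem \ref{t:minimax} gives the following minimax rates for the loss $\max_q|\widehat h_q-h_q|$.
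\begin{center}
\begin{tabular}{llc}\hline
latent components & Hurst eigenvalues & minimax rate\\ \hline
independent & real & $\sqrt{n/\nu}$\\
correlated & real & $\exp(-\Theta(\sqrt L))$\\
correlated & complex & $1/L$\\ \hline
\end{tabular}
\end{center}
In each case, consistent estimation is possible exactly when $n=o(\nu)$. Allowing any fixed amount of correlation, however small, rules out every polynomial rate. For the distribution of the exponents, the threshold is $n/\nu=1$, and Theorem \ref{t:distribution} gives the limiting minimax risk for every value of $\lim n/\nu$.

The second row of the table is the main contribution. Wavelet log-eigenvalues at scale $a$ have a worst case bias of order $1/\log a$, and sample wavelet variances are accurate only for $a\ll\nu/n$. This suggests the rate $1/L$, which is the true rate in the third row. We show that a real spectrum makes the wavelet variance rigid enough for its eigenvalues to be extrapolated up to $\log a=\exp(c\sqrt L)$. The extrapolation requires one semidefinite program, and its analysis rests on a dimension-free inequality for iterated commutators (Proposition \ref{p:commutator}).

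Several classical ideas enter the proofs. The commutator inequality is of Landau--Kolmogorov type (cf.\ Kallman and Rota (1970)), but with a constant smaller than one. The least favorable real spectra are geometric sequences, like the nodes in Newman's (1964) rational approximation of $|x|$. Hiding a perturbation along a random direction is a standard device for spiked covariance models (e.g., Cai et al.\ (2015)). The recovery of a spectral distribution from unbiased moment estimates follows Kong and Valiant (2017).

Section \ref{s:prelim} sets up the model and the estimators. Sections \ref{s:eigen} and \ref{s:dist} state the results on the individual exponents and on their distribution, respectively. Section \ref{s:conclusion} discusses what remains open. The proofs and three auxiliary lemmas are in the Appendix.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and background}

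We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, $^*$ for the adjoint, and $[X,Y]=XY-YX$. Real eigenvalues $\lambda_q(\cdot)$ and singular values $\sigma_q(\cdot)$ are listed in increasing order. Hermitian matrices are compared in the positive semidefinite order. A stationary sequence has spectral density $f$ if its autocovariance is $\int_{-\pi}^{\pi}e^{\ii k\omega}f(\omega)d\omega$.

Let $H$ be a real matrix whose eigenvalues have real parts in $(0,1)$, and let $A$ be a complex matrix. By the harmonizable representation of Didier and Pipiras (2011), the pair $(H,AA^*)$ defines an OFBM with covariance
\begin{equation}\label{e:cov}
\E B_H(t)B_H(s)^*=\int_\R(e^{\ii tx}-1)(e^{-\ii sx}-1)g(x)dx,
\end{equation}
where $g(x)=x^{-1}x^{-H}AA^*x^{-H^*}$ and $g(-x)=\overline{g(x)}$ for $x>0$.

\subsection{Assumptions and definitions}

The measurements are $B_H(1),\dots,B_H(\nu)$, and $B_H(0)=0$. Fix $\eps\in(0,1/4]$ and $\kappa\ge1$. Unless otherwise stated, $c$, $C$ and $L_0$ are positive constants that depend only on $\eps$ and $\kappa$. Throughout, $L=\log(\nu/n)$.

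\medskip
\noindent{\sc Assumption (OFBM1)}: $H=PJP^{-1}$, where $P\in GL(n,\R)$ and $J$ is a real normal matrix with eigenvalues in $[\eps,1-\eps]+\ii[-1,1]$.

\medskip
\noindent{\sc Assumption (OFBM1$'$)}: (OFBM1) holds with a diagonal matrix $J$.

\medskip
\noindent{\sc Assumption (OFBM2)}: $AA^*=PRP^*$, where $I\le R\le\kappa I$.

\medskip
Let $\mathcal P_\C(n,\kappa)$ be the class of OFBMs satisfying (OFBM1) and (OFBM2), and let $\mathcal P_\R(n,\kappa)$ be the subclass satisfying (OFBM1$'$). Every real matrix that is diagonalizable over $\C$ is similar to a real normal one. The exponents $h_q$ are the eigenvalues of
\[
\Lambda=(J+J^*)/2.
\]
The class $\mathcal P_\R(n,1)$ consists of all invertible mixtures of independent FBMs with exponents in $[\eps,1-\eps]$. Eigenvalues may be repeated, and time reversibility is not assumed.

To preserve exact scaling in discrete time, we take dilated second differences as wavelet coefficients (cf.\ Istas and Lang (1997), Coeurjolly (2001)).

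\begin{definition}
For $a>0$, let
\[
D(a,k)=B_H(k+2a)-2B_H(k+a)+B_H(k),\qquad\Gamma(a)=\E D(a,0)D(a,0)^*.
\]
For an integer $a\le\nu/4$, the sample wavelet variance is
\[
W(a)=\frac1K\sum_{k=0}^{K-1}D(a,k)D(a,k)^*,\qquad K=\lfloor\nu/2\rfloor.
\]
\end{definition}

If $K\ge n$, then $W(a)$ is a.s.\ positive definite, since the coefficients have a joint density. By \eqref{e:oss},
\begin{equation}\label{e:scaling}
\Gamma(ae^t)=e^{tH}\Gamma(a)e^{tH^*},\quad t\in\R.
\end{equation}
All estimates of the $h_q$ below are truncated to $[\eps,1-\eps]$. The first estimator eliminates $P$ by joint diagonalization, as in Abry et al.\ (2019).

\begin{definition}\label{d:two}
For an integer $2\le a\le\nu/4$, the \emph{two-scale estimator} is
\[
\widehat h_q(a)=\frac{\log\lambda_q(W(1)^{-1}W(a))}{2\log a},\quad q=1,\dots,n.
\]
\end{definition}

The second estimator uses the fact that the derivatives $G_j$ of \eqref{e:scaling} at $t=0$ satisfy $G_{j+1}=HG_j+G_jH^*$, which is linear in $H$. Let $\rho=2\sqrt\kappa$, and let $m$ be the least positive integer such that
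\begin{equation}\label{e:m}
16\rho^4(2m+1)^2\le2^m.
\end{equation}
Then $m$ is at most an absolute multiple of $\log(2\kappa)$. Set
\begin{equation}\label{e:tuning}
M=\big\lfloor\sqrt{L/(6m)}\big\rfloor,\qquad N=m(M+2)+1,\qquad a=4^M,\qquad T=2^{M/3}.
\end{equation}
For $L\ge L_0$, we have $2N\le a\le\nu/8$. Let $t_i=\log(1+i/a)$, $i=0,\dots,2N$. Let $\ell_i$ be the Lagrange basis polynomials for these nodes, and define the weights $w_{j,i}=\ell_i^{(j)}(0)$.

\begin{definition}\label{d:extra}
Let
\[
\widehat G_j=\sum_{i=0}^{2N}w_{j,i}\,W(a)^{-1/2}W(a+i)W(a)^{-1/2},\quad j=0,\dots,N.
\]
Let $\widehat H$ be a measurable minimizer of the convex function
\begin{equation}\label{e:program}
Y\mapsto\max_{0\le j<N}\|\widehat G_{j+1}-Y\widehat G_j-\widehat G_jY^*\|
\end{equation}
over real matrices with $\|Y\|\le\rho$. The \emph{extrapolation estimator} is
\[
\widehat h^{\,\rm ex}_q=\frac1{2T}\log\lambda_q\big(e^{T\widehat H}e^{T\widehat H^*}\big),\quad q=1,\dots,n.
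\]
\end{definition}

Thus, the log-eigenvalues are computed from a fitted wavelet variance at the scale $ae^T$, which exceeds every power of $\nu/n$ as $L\to\infty$.

\section{Asymptotic theory: Hurst eigenvalues}\label{s:eigen}

For a class $\mathcal P$ of OFBMs, define the minimax risk
\[
\mathcal R_\nu(\mathcal P)=\inf_{\widehat h}\sup_{\mathcal P}\E\max_{1\le q\le n}|\widehat h_q-h_q|,
\]
where the infimum is over all estimators based on the $\nu$ measurements. The following is our main result.

\begin{theorem}\label{t:minimax}
\begin{itemize}
\item[(i)] For all $n$ and $\nu$,
\[
c\min\{1,\sqrt{n/\nu}\}\le\mathcal R_\nu(\mathcal P_\R(n,1))\le C\min\{1,\sqrt{n/\nu}\}.
\]
\item[(ii)] There is an absolute constant $c_0>0$ such that, for $\kappa>1$ and $n\ge L\ge L_0$,
\[
\exp\Big(-21\sqrt{\frac L{\log\kappa}}\Big)\le\mathcal R_\nu(\mathcal P_\R(n,\kappa))\le\exp\Big(-c_0\sqrt{\frac L{\log(2\kappa)}}\Big).
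\]
\item[(iii)] For $\kappa>1$ and $n\ge L\ge L_0$,
\[
c/L\le\mathcal R_\nu(\mathcal P_\C(n,\kappa))\le C/L.
\]
\end{itemize}
The upper bounds do not require $n\ge L$.
\end{theorem}

Every class contains $\mathcal P_\R(n,1)$, so parts $(i)$ and $(iii)$ give the threshold for consistency.

\begin{corollary}
Fix $\kappa\ge1$. Along any sequence of pairs $(n,\nu)$, the minimax risk over $\mathcal P_\R(n,\kappa)$ or $\mathcal P_\C(n,\kappa)$ tends to zero if and only if $n/\nu\to0$.
\end{corollary}

The upper bounds in $(i)$ and $(iii)$ are attained by the two-scale estimator.

\begin{proposition}\label{p:two}
Under (OFBM1) and (OFBM2), for $n\le\nu/2$ and integers $2\le a\le\nu/4$,
\[
\E\max_q|\widehat h_q(a)-h_q|\le\frac{\log\kappa}{2\log a}+Ca\sqrt{\frac n\nu}.
\]
\end{proposition}

The upper bound in $(ii)$ is attained by the extrapolation estimator. A nonconvex version of the same program recovers the whole Hurst matrix.

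\begin{theorem}\label{t:extra}
Assume (OFBM1$'$), (OFBM2) and $L\ge L_0$. With probability at least $1-e^{-L/30}$, the following statements hold.
\begin{itemize}
\item[(i)] $\max_q|\widehat h_q^{\,\rm ex}-h_q|\le C2^{-M/3}$.
\item[(ii)] Let $\widehat H_1$ minimize \eqref{e:program} over the real matrices $QYQ^{-1}$, where $\|Q\|\|Q^{-1}\|\le\rho$ and $Y$ is diagonal with entries in $[0,1]$. Then $\widetilde H=W(a)^{1/2}\widehat H_1W(a)^{-1/2}$ satisfies
\[
\|P^{-1}(\widetilde H-H)P\|\le C2^{-M/2}.
\]
\end{itemize}
\end{theorem}

The equations behind \eqref{e:program} can be arbitrarily ill-conditioned, and $\widehat H$ need not be close to the whitened Hurst matrix. We show that the difference is nearly skew-symmetric and nearly commutes with that matrix. It then acts as a rotation for a long time, and rotations do not change singular values. The key step is the following deterministic result.

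\begin{proposition}\label{p:commutator}
Let $H=Q\Lambda Q^{-1}$ be real, where $\Lambda$ is diagonal with entries in $[0,1]$ and $\|Q\|\|Q^{-1}\|\le\rho$. Let $m$ satisfy \eqref{e:m}, and put $S=(H+H^*)/2$. Given a matrix $X_0$ with $\|X_0\|\le1$, define $X_{j+1}=[H,X_j]$. Suppose that, for an integer $M\ge1$,
\begin{equation}\label{e:hyp}
\|[S,X_j]\|\le\frac{2^{-mM^2}}{(2m)!},\quad0\le j<m(M+2).
\end{equation}
Then $\|X_m\|\le2^{-mM}$ and $\|X_1\|\le2m^2\rho^2\,2^{-M}$.
\end{proposition}

Under \eqref{e:hyp}, the map $[H,\cdot\,]$ acts on the $X_j$ like a generator of rotations, although its spectrum is real. This forces $\log\|X_{km}\|$ to be uniformly convex in $k$, down to the noise level. The resulting parabola explains the square root in Theorem \ref{t:minimax}, $(ii)$.

\begin{remark}
Suppose that distinct exponents are at least $\delta>0$ apart and that $n=o(\nu)$. Split the ordered estimates wherever a spacing exceeds $\delta/2$. With probability tending to one, this recovers the number of distinct exponents and all their multiplicities. Conditionally on $P$ and on the exponents, the model of Abry, Didier et al.\ (2024, 2025) belongs to $\mathcal P_\R(n,1)$, so the conclusion applies to it.
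\end{remark}

\begin{remark}
The lower bounds in Theorem \ref{t:minimax} use only time reversible processes whose mixing matrices have singular values in $[\kappa^{-1/2},1]$. The slow rates therefore persist under well-conditioned mixing.
\end{remark}

\section{Asymptotic theory: the Hurst distribution}\label{s:dist}

Let $\pi_H=n^{-1}\sum_q\delta_{h_q}$ be the Hurst distribution. For probability measures on $[\eps,1-\eps]$, we use the Wasserstein distance
\[
d_W(\mu,\mu')=\int_\eps^{1-\eps}\big|\mu[\eps,x]-\mu'[\eps,x]\big|\,dx,
\]
and we write $\mathcal D_\nu(\mathcal P)=\inf_{\widehat\pi}\sup_{\mathcal P}\E\,d_W(\widehat\pi,\pi_H)$.

\begin{theorem}\label{t:distribution}
Fix $\kappa\ge1$, and let $\mathcal P$ be $\mathcal P_\R(n,\kappa)$ or $\mathcal P_\C(n,\kappa)$. If $\nu\to\infty$ and $n/\nu\to\gamma\in[0,\infty]$, then
\[
\mathcal D_\nu(\mathcal P)\to
\begin{cases}
0,&\gamma\le1,\\
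(\frac12-\eps)(1-\frac1\gamma),&\gamma>1.
\end{cases}
\]
\end{theorem}

In particular, $\pi_H$ can be recovered when $n=\nu$, although the data matrix is then square and has been multiplied by an arbitrary invertible matrix. The estimator discards a small fraction of the series, spends most of the sample on whitening the others, and estimates moments from what is left.

The next result shows that the rate in Theorem \ref{t:minimax}, $(ii)$, is not an effect of taking the maximum over $q$.

\begin{proposition}\label{p:distrate}
Fix $\kappa>1$ and $\beta\in(0,1)$. For large $\nu$ and $2\log\nu\le n\le\nu^\beta$,
\[
\exp(-C\sqrt{\log\nu})\le\mathcal D_\nu(\mathcal P_\R(n,\kappa))\le\exp(-c\sqrt{(1-\beta)\log\nu}).
\]
\end{proposition}

\begin{remark}
The obstruction for $\gamma>1$ comes from ill-conditioned mixing. If the singular values of $P$ lie in a fixed compact subset of $(0,\infty)$, the proof of Theorem \ref{t:distribution} applies with $p=n$ and $V_0=I$. It then gives consistency for every finite $\gamma$.
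\end{remark}

\section{Conclusion}\label{s:conclusion}

Under arbitrary mixing, all scaling exponents of an OFBM can be recovered exactly when $n=o(\nu)$, and their distribution exactly when $n\le(1+o(1))\nu$. The attainable accuracy depends on whether the latent components are correlated and on whether the Hurst eigenvalues are real. Three problems remain open. $(i)$ For $\kappa\ge2$, Theorem \ref{t:minimax}, $(ii)$, determines the logarithm of the risk only up to an absolute factor. $(ii)$ The tuning \eqref{e:tuning} is designed for the proof and requires a very large ratio $\nu/n$, so a practical version calls for a numerical study. $(iii)$ The extrapolation uses exact self-similarity, and we do not know how much of the gain survives in semiparametric or noisy models.

\appendix

\section{Proofs}

\subsection{Wavelet variances and the two-scale estimator}

Let $b(h)=\int_\R|e^{\ii x}-1|^4|x|^{-2h-1}dx$. This function is bounded above and away from zero on $[\eps,1-\eps]$.

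\begin{lemma}\label{l:basic}
Assume (OFBM1) and (OFBM2) with $P=I$. Then
\begin{equation}\label{e:sandwich}
b(\Lambda)a^{2\Lambda}\le\Gamma(a)\le\kappa\,b(\Lambda)a^{2\Lambda},\quad a>0.
\end{equation}
For integers $a\ge1$, the spectral density $f_a$ of $\{D(a,k)\}_k$ satisfies $f_a\le Ca\Gamma(a)$. Moreover, $f_1(\omega)\ge c\,\omega^4I$ on $[-\pi,\pi]$, and $f_1$ is $C$-Lipschitz in operator norm.
\end{lemma}

\begin{proof}
Since $J$ is normal, $|x|^{-2\Lambda-I}\le g(x)\le\kappa|x|^{-2\Lambda-I}$. Integration against $|e^{\ii ax}-1|^4$ gives \eqref{e:sandwich}. Next,
\[
f_a(\omega)=|e^{\ii a\omega}-1|^4\sum_{l\in\mathbb Z}g(\omega+2\pi l).
\]
For $|\omega|\le\pi$, the sum lies between $cI$ and $C|\omega|^{-2\Lambda-I}$. Also, $|e^{\ii a\omega}-1|^4\le16|a\omega|^{2h+1}$ for every $h\in[0,1]$. This proves both bounds on the spectral density. The Lipschitz property follows by termwise differentiation, because $\|g'(x)\|\le C\|g(x)\|/|x|$ and $\|g(x)\|\le C|x|^{-3}$ near zero.
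\end{proof}

The relative error $\eta(a)=\|\Gamma(a)^{-1/2}W(a)\Gamma(a)^{-1/2}-I\|$ does not depend on $P$. By Lemmas \ref{l:basic} and \ref{l:conc},
\begin{equation}\label{e:eta}
\E\,\eta(a)\le Ca\sqrt{n/\nu},\quad n\le\nu.
\end{equation}

\pf{Proposition \ref{p:two}} The estimator does not depend on $P$, so take $P=I$. Let $\eta=\max\{\eta(1),\eta(a)\}$. If $\eta\le1/2$, then by \eqref{e:sandwich} the ratio $u^*W(a)u/u^*W(1)u$ is within a factor $\kappa(1+\eta)/(1-\eta)$ of $u^*b(\Lambda)a^{2\Lambda}u/u^*b(\Lambda)u$ for all $u\ne0$. The Courant--Fischer principle gives
\[
|\widehat h_q(a)-h_q|\le\frac{\log\kappa+3\eta}{2\log a}.
\]
If $\eta>1/2$, the error is at most $2\eta$. Now apply \eqref{e:eta}. \qed

\medskip
The same argument without sampling error gives
\begin{equation}\label{e:pencil}
\kappa^{-1}a^{2h_q}\le\lambda_q(\Gamma(1)^{-1}\Gamma(a))\le\kappa\,a^{2h_q}.
\end{equation}

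\subsection{The commutator inequality}

\pf{Proposition \ref{p:commutator}} Write $\cA=[H,\cdot\,]$, $x_j=\|X_j\|$ and $\beta=2^{-mM^2}$. The map $[\Lambda,\cdot\,]=[\Lambda-I/2,\cdot\,]$ has norm at most one, and $e^{\ii s\Lambda}$ is unitary. Hence
\begin{equation}\label{e:group}
\|\cA^l\|\le\rho^2,\quad l\ge0,\qquad\|e^{\ii s\cA}\|\le\rho^2,\quad s\in\R.
\end{equation}

\emph{Step 1: a three-term inequality.} Fix $0\le j\le mM$ and $r>0$. The matrix polynomial $p(z)=\sum_{l=0}^{2m-1}z^lX_{j+l}/l!$ satisfies
\begin{equation}\label{e:ode}
p'(z)=\cA p(z)-\frac{z^{2m-1}}{(2m-1)!}X_{j+2m}.
\end{equation}
Write $\cA=[H-S,\cdot\,]+[S,\cdot\,]$. Since $H-S$ is skew-symmetric, the first summand generates isometries in real time. Duhamel's formula and \eqref{e:hyp} give, for real $|t|\le r$,
\[
\|p(t)\|\le x_j+\frac{r^{2m}}{(2m)!}x_{j+2m}+\frac\beta{(2m)!}\sum_{l=1}^{2m}\frac{r^l}{l!}.
\]
The last sum is at most $2(1+r^{2m})$. For $z=t+\ii s$ with $|z|\le r$, integrate \eqref{e:ode} along the vertical segment from $t$ to $z$. By \eqref{e:group},
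\[
\|p(z)\|\le\rho^2\Big(\|p(t)\|+\frac{r^{2m}x_{j+2m}}{(2m-1)!}\Big)
\le\rho^2\Big(x_j+\beta+\frac{(2m+1)r^{2m}}{(2m)!}(x_{j+2m}+\beta)\Big).
\]
By Cauchy's estimate, the right-hand side bounds $r^mx_{j+m}/m!$. Optimize over $r$ and use $\binom{2m}m\ge4^m/(2m+1)$. Together with \eqref{e:m}, this yields
\begin{equation}\label{e:convex}
x_{j+m}^2\le\frac{4\rho^4(2m+1)^2}{4^m}(x_j+\beta)(x_{j+2m}+\beta)\le2^{-m}\max\{x_j,\beta\}\max\{x_{j+2m},\beta\}.
\end{equation}

\emph{Step 2: iteration.} Suppose that $x_m>2^{-mM}$. Let $v_0=1$ and $v_k=\max\{x_{km},\beta\}$ for $k\ge1$. We claim that
\begin{equation}\label{e:ratios}
v_k/v_{k-1}>2^{-m(M+1-k)},\quad k=1,\dots,M+2.
\end{equation}
This holds for $k=1$. If it holds up to some $k\le M+1$, then $v_k>2^{-mM(M+1)/2}\ge\beta$, so $v_k=x_{km}$. Then \eqref{e:convex} with $j=(k-1)m$ gives $v_{k+1}/v_k\ge2^mv_k/v_{k-1}$, which proves the claim. For $k=M+2$, \eqref{e:ratios} says that $x_{m(M+2)}>2^mx_{m(M+1)}$. This contradicts $\|\cA^m\|\le\rho^2<2^m$. Hence $x_m\le2^{-mM}$.

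\emph{Step 3: the first commutator.} By Taylor's formula for $e^{\ii s\cA}X_0$ and \eqref{e:group}, the polynomial $\sum_{l<m}(\ii s)^lX_l/l!$ has norm at most $\rho^2(1+|s|^mx_m)\le2\rho^2$ for real $|s|\le2^M$. Markov's inequality for polynomials bounds its derivative at zero by $2m^2\rho^22^{-M}$. \qed

\subsection{The extrapolation estimator}

\pf{Theorem \ref{t:extra}} Let $\eta=\max_{0\le i\le2N}\eta(a+i)$. By \eqref{e:eta} and \eqref{e:tuning},
\[
\mathbb P(\eta>2^{-4mM^2})\le CNa\,2^{4mM^2}e^{-L/2}\le\exp\big\{C\sqrt L+(\tfrac23\log2-\tfrac12)L\big\}\le e^{-L/30}
\]
for $L\ge L_0$. From now on, assume $\eta\le2^{-4mM^2}$. Define
\[
H_a=W(a)^{-1/2}HW(a)^{1/2},\qquad F(t)=W(a)^{-1/2}\Gamma(ae^t)W(a)^{-1/2},\qquad G_j=F^{(j)}(0).
\]
By \eqref{e:scaling}, $G_{j+1}=H_aG_j+G_jH_a^*$. Moreover, $H_a=Q\Lambda Q^{-1}$, where
\begin{equation}\label{e:Q}
Q=W(a)^{-1/2}P\,b(\Lambda)^{1/2}a^\Lambda.
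\end{equation}
By \eqref{e:sandwich}, $G_0/\kappa\le QQ^*\le G_0$. Since $\frac23I\le G_0\le2I$, we get $\|Q\|\|Q^{-1}\|\le\rho$. Thus $H_a$ is feasible for both minimization problems.

\emph{Step 1: the derivatives.} The nodes $t_i$ lie in $[0,2N/a]\subseteq[0,1]$ and are at least $1/(2a)$ apart. So $|\ell_i(t)|\le(4N+2)^{2N}$ for complex $|t|=1/a$, and Cauchy's estimate gives
\[
\sum_i|w_{j,i}|\le a^je^{CN\log N},\quad j\le N.
\]
The matrix $W(a)^{-1/2}W(a+i)W(a)^{-1/2}$ is within $C\eta$ of $F(t_i)$. In turn, $F(t_i)$ is within $e^{CN\log N}a^{-2N-1}$ of the Taylor polynomial of $F$ of degree $2N$ at zero, evaluated at $t_i$. The weights differentiate this polynomial exactly. Therefore,
\[
\delta:=\max_{j\le N}\|\widehat G_j-G_j\|\le e^{CN\log N}(a^N\eta+a^{-N})\le e^{CM\log M}2^{-2mM^2}.
\]
In particular, for any given $C$ and for $L_0$ large enough,
\begin{equation}\label{e:delta}
C^N\delta\le2^{-mM^2}/(2m)!.
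\end{equation}
Since $\widehat G_0=I$, we also have $\|G_0-I\|\le\delta$ and $\|G_1-2S\|\le C\delta$, where $S=(H_a+H_a^*)/2$.

\emph{Step 2: the error of the minimizer.} Let $\Delta=\widehat H-H_a$, so that $\|\Delta\|\le2\rho$. The function \eqref{e:program} is at most $C\delta$ at $H_a$, hence also at $\widehat H$. It follows that $\|\Delta G_k+G_k\Delta^*\|\le C\delta$ for $k<N$. Put
\[
X_0=\Delta/(2\rho),\qquad X_{j+1}=[H_a,X_j],\qquad E_{j,k}=X_jG_k+G_kX_j^*.
\]
Expanding the products shows that
\[
E_{j+1,k}=H_aE_{j,k}+E_{j,k}H_a^*-E_{j,k+1}.
\]
By induction on $j$, $\|E_{j,k}\|\le C^{j+1}\delta$ whenever $j+k<N$. Take $k=0,1$, and recall that $\|X_j\|\le\rho^2$. We find that $X_j+X_j^*$ and $X_jS+SX_j^*$ have norm at most $C^N\delta$ for $j\le N-2$. So does
\[
[S,X_j]=S(X_j+X_j^*)-(X_jS+SX_j^*).
\]
By \eqref{e:delta}, Proposition \ref{p:commutator} applies. With $\Omega=(\Delta-\Delta^*)/2$, we obtain
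\begin{equation}\label{e:structure}
\|\Delta-\Omega\|+\|[H_a,\Delta]\|+\|[H_a,\Omega]\|\le C2^{-M},\qquad\|X_m\|\le2^{-mM}.
\end{equation}

\emph{Step 3: proof of $(i)$.} The matrix $V(t)=e^{-t\Omega}e^{t\widehat H}$ has the same singular values as $e^{t\widehat H}$. It solves $V'=(H_a+E(t))V$, where
\[
E(t)=e^{-t\Omega}(H_a+\Delta-\Omega)e^{t\Omega}-H_a,\qquad\|E(t)\|\le C(1+t)2^{-M}.
\]
Thus $\int_0^T\|Q^{-1}E(t)Q\|dt\le C2^{-M/3}\le1/4$. Lemma \ref{l:singular}, applied to $Q^{-1}VQ$, gives
\[
|\log\sigma_q(e^{T\widehat H})-Th_q|\le\log(\sqrt2\rho).
\]
Dividing by $T$ proves $(i)$.

\emph{Step 4: proof of $(ii)$.} Step 2 applies equally to $\Delta=\widehat H_1-H_a$. The matrix $U(s)=e^{-\ii sH_a}e^{\ii s\widehat H_1}$ has norm at most $\rho^2$, and $U'=\ii\,e^{-\ii sH_a}\Delta e^{\ii sH_a}U$. By \eqref{e:structure},
\[
\|U'(s)-\ii\Omega U(s)\|\le C(1+s)2^{-M},\quad s\ge0.
\]
The spectrum of the Hermitian matrix $\ii\Omega$ is symmetric, so it has a unit eigenvector $x$ with eigenvalue $\omega=\|\Omega\|\le2\rho$. If $\omega>0$, integrate the derivative of $e^{-\omega s}x^*U(s)x$ over $[0,\infty)$. This gives $1\le C2^{-M}\omega^{-2}$. Hence $\|\Delta\|\le C2^{-M/2}$.

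It remains to change coordinates. By \eqref{e:group} and \eqref{e:structure}, $\|X_j\|\le C2^{-M}$ for $j\ge1$, and $\|X_j\|\le C2^{-mM}$ for $j\ge m$. Since $m\ge3$,
\[
\|a^{H_a}\Delta a^{-H_a}\|\le2\rho\sum_{j\ge0}\frac{(\log a)^j}{j!}\|X_j\|\le C\big(2^{-M/2}+M^m2^{-M}+a2^{-mM}\big)\le C2^{-M/2}.
\]
By \eqref{e:Q}, $P^{-1}(\widetilde H-H)P=b(\Lambda)^{1/2}Q^{-1}a^{H_a}\Delta a^{-H_a}Q\,b(\Lambda)^{-1/2}$, and $(ii)$ follows. \qed

\subsection{Minimax rates}

For the lower bounds, we build two low-dimensional OFBMs with different exponents and almost equal spectra. We then hide one copy of the second among many copies of the first.

Call two real $k\times k$ matrices $Z_1,Z_2$ a \emph{$\delta$-pair} if the following conditions hold.
\begin{itemize}
\item The OFBMs with $H=I/2+Z_i$ and $A=I$ belong to $\mathcal P_\C(k,\kappa)$.
\item $Z_i+Z_i^*\ge0$ and $\|Z_i\|\le\sqrt\kappa$.
\item The functions $F_i(t)=e^{tZ_i}e^{tZ_i^*}$ satisfy $\|F_1(t)-F_2(t)\|_F\le\delta e^{|t|/4}$ for all $t\in\R$.
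\end{itemize}
For positive definite matrices $\Sigma_1$ and $\Sigma_2$, write
\[
\Psi(\Sigma_1,\Sigma_2)=\sum_{i=1,2}\|\Sigma_i^{-1/2}(\Sigma_2-\Sigma_1)\Sigma_i^{-1/2}\|_F^2.
\]

\begin{lemma}\label{l:toeplitz}
For a $\delta$-pair, the covariance matrices $\Sigma_i$ of the first $\nu$ increments of the two OFBMs satisfy $\Psi(\Sigma_1,\Sigma_2)\le C\nu\delta^2$.
\end{lemma}

\begin{proof}
By \eqref{e:cov}, the increments have spectral densities
\[
f^{(i)}(\omega)=|e^{\ii\omega}-1|^2\sum_{l\in\mathbb Z}\frac{F_i(-\log|\omega+2\pi l|)}{(\omega+2\pi l)^2}.
\]
Since $F_i$ is nondecreasing, the term $l=0$ gives $f^{(i)}\ge4\pi^{-2}F_i(-\log\pi)\ge cI$. Hence $\Sigma_i\ge cI$. Also, $\|f^{(1)}(\omega)-f^{(2)}(\omega)\|_F\le C\delta|\omega|^{-1/4}$. By Parseval's identity,
\[
\|\Sigma_1-\Sigma_2\|_F^2\le2\pi\nu\int_{-\pi}^\pi\|f^{(1)}-f^{(2)}\|_F^2\,d\omega\le C\nu\delta^2.\qedhere
\]
\end{proof}

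For distinct $z_1,\dots,z_k$ with positive real parts, define the normalized Cauchy matrix
\[
\cC=\Big(\frac{2\sqrt{\Re z_j\,\Re z_l}}{z_j+\overline z_l}\Big)_{j,l=1,\dots,k}.
\]
It is positive definite, being the Gram matrix of the functions $\sqrt{2\Re z_j}\,e^{-z_jt}$ in $L^2(0,\infty)$.

\begin{lemma}\label{l:pair}
Let $\chi_1,\chi_2$ be real monic polynomials of degree $k\ge2d+2$ whose difference is constant. Suppose that the roots of each are simple, lie in $\{\Re z>0,\ |z|\le1/32\}$, and have a matrix $\cC$ with condition number at most $\kappa$. Let $\psi$ be a polynomial of degree at most $d$ with no zero on $|z|=1/8$. Then there is a $\delta$-pair with characteristic polynomials $\chi_1,\chi_2$ and
\[
\delta=C\,\frac{\max\{|\psi(z)|:\chi_1(z)=0\}}{\min\{|\psi(z)|:|z|=1/8\}}.
\]
If all roots are real, both OFBMs belong to $\mathcal P_\R(k,\kappa)$.
\end{lemma}

\begin{proof}
Let $\chi$ be either polynomial, with roots $z_j$. Choose a unitary matrix $U$ whose columns are real for real roots and conjugate for conjugate roots, with $U=I$ if all roots are real. Then $J_0=U\diag(z_j)U^*$ and $w=U(\sqrt{2\Re z_j})_j$ are real. The matrix $R=U\cC U^*$ is the unique solution of $J_0R+RJ_0^*=ww^*$, so it is real as well. Put $Z=R^{-1/2}J_0R^{1/2}$ and $v=R^{-1/2}w$. Then
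\begin{equation}\label{e:rankone}
Z+Z^*=vv^*,\qquad\|Z\|\le\sqrt\kappa/32,\qquad\|v\|\le C.
\end{equation}
The associated OFBM satisfies the assumptions with $P=\lambda_1(R)^{1/2}R^{-1/2}$.

Since $zI+Z^*=zI-Z+vv^*$, taking determinants gives
\[
1+v^*(zI-Z)^{-1}v=(-1)^k\chi(-z)/\chi(z).
\]
The right-hand sides for $\chi_1$ and $\chi_2$ differ by $O(|z|^{-k})$ at infinity. Hence $v_1^*Z_1^jv_1=v_2^*Z_2^jv_2$ for $j\le k-2$. By \eqref{e:rankone},
\[
\langle Z^jv,Z^{l+1}v\rangle=\langle Z^jv,v\rangle\langle v,Z^lv\rangle-\langle Z^{j+1}v,Z^lv\rangle.
\]
By induction on $l$, the products $\langle Z_i^jv_i,Z_i^lv_i\rangle$ with $j+l\le k-2$ do not depend on $i$. After an orthogonal change of coordinates in the second system, we may therefore assume that $v_1=v_2=v$ and $Z_1^jv=Z_2^jv$ for $j\le d$.

The matrix $(\psi(z)I-\psi(Z_i))(zI-Z_i)^{-1}$ is a polynomial in $Z_i$ of degree less than $d$. Its action on $v$ does not depend on $i$, and neither does $\psi(Z_i)v$. Thus
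\[
\big\{(zI-Z_1)^{-1}-(zI-Z_2)^{-1}\big\}v=\big\{(zI-Z_1)^{-1}-(zI-Z_2)^{-1}\big\}\frac{\psi(Z_1)v}{\psi(z)}.
\]
On $|z|=1/8$, both resolvents are bounded by $C$, and $\|\psi(Z_1)\|\le\sqrt\kappa\max\{|\psi(z)|:\chi_1(z)=0\}$. Let $\delta_0$ be the ratio in the statement, and let $\varphi_i(t)=e^{tZ_i}v$. Cauchy's formula gives
\[
\|\varphi_i(t)\|\le Ce^{|t|/8},\qquad\|\varphi_1(t)-\varphi_2(t)\|\le C\delta_0e^{|t|/8}.
\]
The claim follows because $F_i(t)=I+\int_0^t\varphi_i(s)\varphi_i(s)^*ds$, by \eqref{e:rankone}.
\end{proof}

We say that a pair has \emph{gap} $\xi$ if the real part of some eigenvalue of $Z_2$ is at distance at least $\xi$ from zero and from the real parts of all eigenvalues of $Z_1$.

\begin{lemma}\label{l:examples}
Let $\kappa>1$. For every real number $L\ge L_0$, there are $\delta$-pairs of size $k\le L$ with $\delta^2\le Ce^{-1.1L}$ and
\begin{itemize}
\item[(a)] gap $\exp(-20.5\sqrt{L/\log\kappa})$, with both OFBMs in $\mathcal P_\R(k,\kappa)$;
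\item[(b)] gap $c/L$, with both OFBMs in $\mathcal P_\C(k,\kappa)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ Set $\theta=23/\log\kappa$, $d=\lceil\sqrt{L/(2\theta)}\rceil$ and $k=2d+2$. Let $\chi_1$ have the roots $y_j=e^{-3\theta j}/32$, $j=1,\dots,k$. The intervals $[y_je^{-\theta},y_je^\theta]$ are disjoint, and $\chi_1$ changes sign on each. Among their $2k$ endpoints, let $y_*$ minimize $|\chi_1|$, and put $\chi_2=\chi_1-\chi_1(y_*)$. Then $\chi_2$ has exactly one root in each interval, and $y_*$ is one of them. For both polynomials, the logarithms of the roots are at least $\theta$ apart.

For such roots $z_j$, we have $\cC_{jl}=\operatorname{sech}(\frac12\log(z_j/z_l))$. Bounding row sums by an integral gives $\|\cC\|\le1+2\pi/\theta$. The classical formula for the inverse of a Cauchy matrix reads
\[
(\cC^{-1})_{jl}=\frac{\cC_{jl}}{\beta_j\beta_l},\qquad\beta_j=\prod_{l\ne j}\frac{z_j-z_l}{z_j+z_l}.
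\]
Since $\int_0^\infty\log\coth(x/2)dx=\pi^2/4$, we have $|\beta_j|\ge\prod_{l\ge1}\tanh^2(l\theta/2)\ge e^{-\pi^2/(2\theta)}$. The condition number of $\cC$ is thus at most $(1+2\pi/\theta)^2e^{\pi^2/\theta}\le e^{23/\theta}=\kappa$.

Apply Lemma \ref{l:pair} with $\psi(z)=\prod_{j\le d}(z-y_j)$. At the roots of $\chi_1$, $|\psi|\le\prod_{j\le d}y_j$, while $|\psi|\ge32^{-d}$ on $|z|=1/8$. Hence $\delta^2\le Ce^{-3\theta d^2}\le Ce^{-3L/2}$. The root $y_*$ provides a gap of at least $cy_k\ge c\exp(-\sqrt{18\theta L})$. Since $18\cdot23<20.5^2$, this proves $(a)$.

$(b)$ Set $d=\lceil0.4L\rceil$, $k=2d+3$, $s=1/(64(d+1))$ and $\sigma=\tau s$, where $\tau\in(0,1/4]$ is chosen below. Let $\chi_1$ have the roots $\sigma+\ii js$, $|j|\le d+1$, and put $\chi_2=\chi_1-\chi_1(5\sigma/4)$. For $|y|=\sigma/2$, the number $|\chi_1(\sigma+\ii js+y)|$ is a product of $k$ factors $|y+\ii ls|$ with distinct integers $l$. Such a product is smallest when $l$ ranges over $|l|\le d+1$. Therefore,
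\[
|\chi_1(\sigma+\ii js+y)|\ge\frac\sigma2\prod_{l=1}^{d+1}\Big(l^2s^2-\frac{\sigma^2}4\Big)>\frac\sigma4\prod_{l=1}^{d+1}\Big(l^2s^2+\frac{\sigma^2}{16}\Big)=\chi_1(5\sigma/4).
\]
By Rouch\'e's theorem, $\chi_2$ has exactly one root within $\sigma/2$ of each root of $\chi_1$. For the roots $z_j$ of either polynomial,
\[
\cC_{jl}=\frac{2\sqrt{\Re z_j\,\Re z_l}}{\ii(j-l)s}+O\Big(\frac{\tau^2}{(j-l)^2}\Big),\quad j\ne l,
\]
with an absolute implied constant. By Hilbert's inequality, the matrix with zero diagonal and off-diagonal entries $1/(j-l)$ has norm at most $\pi$. Hence $\|\cC-I\|=O(\tau)$, and the condition number is at most $\kappa$ for small $\tau=\tau(\kappa)$. Lemma \ref{l:pair} with $\psi(z)=z^d$ gives $\delta^2\le C16^{-d}\le Ce^{-1.1L}$. The root $5\sigma/4$ provides the gap $\sigma/4\ge c/L$.
\end{proof}

\pf{Theorem \ref{t:minimax}} The upper bound in $(i)$ is trivial for $\nu<8n$, and otherwise follows from Proposition \ref{p:two} with $a=2$. The one in $(iii)$ follows with $a=\lfloor e^{L/4}\rfloor$. For $(ii)$, Theorem \ref{t:extra} bounds the risk by
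\[
C2^{-M/3}+e^{-L/30}\le\exp\big(-\tfrac1{11}\sqrt{L/m}\big),\quad L\ge L_0.
\]

For the lower bounds, take a $\delta$-pair of size $k\le n$ with gap $\xi$, and let $r=\lfloor n/k\rfloor\ge n/(2k)$. On $\R^k\otimes\R^r$, consider the OFBMs with $A=I$ and Hurst matrices
\[
H_0=\tfrac12I+Z_1\otimes I_r,\qquad H_u=\tfrac12I+Z_1\otimes(I_r-uu^*)+Z_2\otimes uu^*,\quad\|u\|=1.
\]
Append $n-kr$ independent Brownian motions to each. Up to an orthogonal change of coordinates, these processes consist of independent blocks from the class under study, so they belong to that class in dimension $n$. The ordered exponents for $H_u$ do not depend on $u$, and they differ from those for $H_0$ by at least $\xi$ in the maximum norm.

Apart from the appended coordinates, the increments have covariance $\Sigma_1\otimes I_r$ under $H_0$, and $\Sigma_1\otimes I_r+(\Sigma_2-\Sigma_1)\otimes uu^*$ under $H_u$. Suppose that
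\begin{equation}\label{e:small}
k\delta^2\le c\,n/\nu
\end{equation}
for a small enough $c$. By Lemmas \ref{l:toeplitz} and \ref{l:hide}, the law of the data under $H_0$ is within $1/2$ in total variation of a mixture of the laws under $H_u$. Le Cam's two-point bound shows that the minimax risk is at least $\xi/4$.

The pairs in Lemma \ref{l:examples} satisfy \eqref{e:small} for $L\ge L_0$. This proves $(ii)$ and $(iii)$. For $(i)$, take $k=1$, $Z_1=0$ and $Z_2=\xi=c'\min\{1,\sqrt{n/\nu}\}$ with $c'\le1/32$. Since $|e^{2\xi t}-1|\le C\xi e^{|t|/4}$, this is a $C\xi$-pair, and \eqref{e:small} holds for small $c'$. \qed

\subsection{The Hurst distribution}

\pf{Theorem \ref{t:distribution}} We begin with the lower bound, for which we may assume $n>\nu$. Let the latent components be independent. The first $\nu$ are Brownian motions. The other $n-\nu$ all have exponent $\eps$ under one hypothesis and $1-\eps$ under the other. Let $X_1$ and $X_2$ be the latent data matrices of the two groups. The $\nu\times\nu$ matrix $X_1$ is a.s.\ invertible. Draw the mixing matrix
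\[
P=\begin{pmatrix}I&0\\tG&I\end{pmatrix},
\]
where $G$ has i.i.d.\ standard normal entries and is independent of $X_1,X_2$. Observing the data is equivalent to observing $(X_1,G+t^{-1}X_2X_1^{-1})$. As $t\to\infty$, the law of this pair converges in total variation to that of $(X_1,G)$ under both hypotheses. The two Hurst distributions are at distance $(1-2\eps)(1-\nu/n)$, so the minimax risk is at least half of this number.

For the upper bound, fix $\tau\in(0,1/4)$ and an integer $a\ge2$. Constants may now also depend on $\tau$ and $a$, and all limits are uniform over $\mathcal P_\C(n,\kappa)$. Keep only the first
\[
p=\min\{n,\lfloor(1-2\tau)\nu\rfloor\}
\]
coordinates. Let $Y_k$ be the corresponding part of $D(1,k)$, and let $\Gamma_1,\Gamma_a$ be the leading $p\times p$ blocks of $\Gamma(1),\Gamma(a)$. The corresponding part of $D(a,k)$ is a fixed linear combination of $Y_k,\dots,Y_{k+2a-2}$.

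We will estimate the eigenvalue distribution of $\Gamma_1^{-1}\Gamma_a$. This target and the statistics used below are invariant under $GL(p,\R)$. So we may assume that the first $p$ rows of $P$ are orthonormal. By Lemma \ref{l:basic}, the spectral density $f$ of $Y$ is then $C$-Lipschitz and satisfies $c\,\omega^4I\le f\le CI$. Also, $cI\le\Gamma_1,\Gamma_a\le CI$.

\emph{Step 1: whitening.} Let $\nu_0=\lfloor(1-\tau)\nu\rfloor$ and $V_0=\nu_0^{-1}\sum_{k=0}^{\nu_0-1}Y_kY_k^*$. We claim that
\begin{equation}\label{e:whiten}
\mathbb P(cI\le V_0\le CI)\to1.
\end{equation}
The upper bound follows from Lemma \ref{l:conc}. For a unit vector $u$, the covariance of $(u^*Y_k)_{k<\nu_0}$ is at least $c\mathcal T$, where
\[
\mathcal T_{kl}=\frac1{2\pi}\int_{\pi\tau/4\le|\omega|\le\pi}e^{\ii(k-l)\omega}d\omega.
\]
We have $0\le\mathcal T\le I$ and $\tr(I-\mathcal T)=\tau\nu_0/4$. Hence $\mathcal T$ has $\nu_1\ge(1-\tau/2)\nu_0\ge p+\tau\nu/2-1$ eigenvalues that are at least $1/2$. Bounding the Gaussian density on their eigenspace gives
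\[
\mathbb P(u^*V_0u\le4\zeta^2)\le(C\zeta)^{\nu_1},\quad0<\zeta<1.
\]
If $\|V_0\|\le C$ and $\lambda_1(V_0)\le\zeta^2$, then $u^*V_0u\le4\zeta^2$ at some point of a fixed net of the sphere with at most $(C/\zeta)^p$ points. This has probability at most $C^\nu\zeta^{\tau\nu/2-1}$, which tends to zero for a small fixed $\zeta$. This proves \eqref{e:whiten}.

\emph{Step 2: mixed moments.} Fix $a_1,\dots,a_l\in\{1,a\}$. Among the unused shifts, choose $l$ blocks of length $\lfloor\tau\nu/(2l)\rfloor$, at distance at least $3\sqrt\nu$ from each other and from $[0,\nu_0]$. Let $V_i$ be the $p\times p$ sample wavelet variance at scale $a_i$ on block $i$. By Lemma \ref{l:conc}, $\|V_i\|=O_{\mathbb P}(1)$. We claim that
\begin{equation}\label{e:words}
\frac1p\tr\prod_{i=1}^l(V_0^{-1}V_i)-\frac1p\tr\prod_{i=1}^l(V_0^{-1}\Gamma_{a_i})\stackrel{\mathbb P}{\to}0.
\end{equation}
Represent $Y$ as white noise filtered by $(2\pi f)^{1/2}$. This function is uniformly $\frac12$-H\"older, since $\|A_1^{1/2}-A_2^{1/2}\|\le\|A_1-A_2\|^{1/2}$ for positive semidefinite matrices. Replace it by its Fej\'er mean of order $\lfloor\sqrt\nu\rfloor$, and call the resulting process $Y'$. The spectral density of $Y-Y'$ tends to zero uniformly. By Lemma \ref{l:conc} and the Cauchy--Schwarz inequality, the replacement changes $V_0$, $V_i$, $\Gamma_1$ and $\Gamma_a$ by $o_{\mathbb P}(1)$ in norm. So it suffices to prove \eqref{e:words} for $Y'$, for which $V_0,\dots,V_l$ are independent when $\nu$ is large.

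Replace the $V_i$ by their means one at a time. Each difference has the form $p^{-1}\tr\{U(V_i-\E V_i)\}$, where $U$ is independent of $V_i$ and $\|U\|=O_{\mathbb P}(1)$. Given $U$, it is centered with variance $O(\|U\|^2/(p\nu))$, by Lemma \ref{l:conc}. This proves \eqref{e:words}.

\emph{Step 3: from moments to distributions.} On the event in \eqref{e:whiten}, $V_0^{-1}\Gamma_1$ is similar, through $V_0^{1/2}$, to a symmetric matrix with spectrum in a fixed compact subset of $(0,\infty)$. By Weierstrass' theorem, its inverse is approximated in norm, to any prescribed accuracy, by a fixed polynomial in $V_0^{-1}\Gamma_1$. Since
\[
\Gamma_1^{-1}\Gamma_a=(V_0^{-1}\Gamma_1)^{-1}V_0^{-1}\Gamma_a,
\]
Step 2 yields estimates of each moment $p^{-1}\tr(\Gamma_1^{-1}\Gamma_a)^j$ that have any prescribed accuracy with probability tending to one.

By \eqref{e:pencil} and the Courant--Fischer principle, the eigenvalues of $\Gamma_1^{-1}\Gamma_a$ lie in $[\kappa^{-1},\kappa a^2]$. Let $\phi(x)$ be $\log x/(2\log a)$ truncated to $[\eps,1-\eps]$, and let $\mu$ be the image under $\phi$ of their empirical distribution. By weak compactness, two probability measures on $[\kappa^{-1},\kappa a^2]$ have images as close as desired once sufficiently many of their moments are sufficiently close. Choose a probability measure on this interval whose moments best fit the estimates, and let $\widehat\mu$ be its image. For any given $\zeta>0$, we obtain in this way $\E\,d_W(\widehat\mu,\mu)\le\zeta$ for large $\nu$.

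\emph{Step 4: the discarded coordinates.} Let $\mu_n$ be defined like $\mu$ from all $n$ coordinates. By \eqref{e:pencil}, $d_W(\mu_n,\pi_H)\le\log\kappa/(2\log a)$. For $x\in[\eps,1-\eps)$, the number $n\mu_n[\eps,x]$ is the largest dimension of a subspace on which the form $\Gamma(a)-a^{2x}\Gamma(1)$ is nonpositive. Restricting the form to a subspace of codimension $n-p$ gives
\[
p\,\mu[\eps,x]\le n\,\mu_n[\eps,x]\le p\,\mu[\eps,x]+n-p.
\]
Therefore, the estimator
\[
\widehat\pi=\frac pn\,\widehat\mu+\Big(1-\frac pn\Big)\frac{\delta_\eps+\delta_{1-\eps}}2
\]
satisfies, for large $\nu$,
\[
\E\,d_W(\widehat\pi,\pi_H)\le\zeta+\frac{\log\kappa}{2\log a}+\Big(\frac12-\eps\Big)\Big(1-\frac pn\Big).
\]
Here $p/n\to\min\{1,(1-2\tau)/\gamma\}$. Since $\zeta$, $\tau$ and $1/a$ can be taken arbitrarily small, the proof is complete. \qed

\pf{Proposition \ref{p:distrate}} The upper bound follows from Theorem \ref{t:minimax}, $(ii)$, because the distance $d_W$ between the estimated and true empirical distributions is at most $\max_q|\widehat h_q-h_q|$. For the lower bound, take the pair of Lemma \ref{l:examples}, $(a)$, with $2\log\nu$ in place of $L$, and let $\xi$ be its gap. Compare $r=\lfloor n/k\rfloor$ independent copies of the first OFBM with $r$ independent copies of the second, completing both with Brownian motions. By Lemma \ref{l:toeplitz},
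\[
\Psi(\Sigma_1\otimes I_r,\Sigma_2\otimes I_r)\le Cr\nu\delta^2\le C\nu^{-0.2}.
\]
By the case $r=1$ of Lemma \ref{l:hide}, the total variation distance is at most $1/2$ for large $\nu$. The Hurst distributions are at distance at least $\xi r/n\ge\xi/(2k)$, and Le Cam's bound applies. \qed

\section{Auxiliary results}

\subsection{Sample covariances}

\begin{lemma}\label{l:conc}
Let $\{Y_k\}$ be a centered stationary Gaussian sequence in $\R^p$ with spectral density at most $sI$, and let $V=K^{-1}\sum_{k=1}^KY_kY_k^*$. There is an absolute constant $C$ such that, for $x>0$, with probability at least $1-2e^{-x}$,
\[
\|V-\E V\|\le Cs\Big(\sqrt{\frac{p+x}K}+\frac{p+x}K\Big).
\]
Moreover, $\operatorname{Var}\tr(UV)\le Cs^2p\|U\|^2/K$ for every deterministic real matrix $U$.
\end{lemma}

\begin{proof}
The covariance of the stacked vector $(Y_1,\dots,Y_K)$ has norm at most $2\pi s$. So, for a unit vector $u$, $u^*Vu$ is a weighted sum of $K$ independent $\chi^2_1$ variables with weights in $[0,2\pi s/K]$. Bernstein's inequality and a $\frac14$-net with at most $9^p$ points give the first claim (Vershynin (2018), Sections 2.8 and 4.4). Finally, $\tr(UV)$ is a Gaussian quadratic form with variance at most $2(2\pi s)^2K^{-2}\|I_K\otimes U\|_F^2$.
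\end{proof}

\subsection{Singular values of a perturbed flow}

The next lemma uses the method of monotone quadratic forms from hyperbolic dynamics. It requires no spectral gap.

\begin{lemma}\label{l:singular}
Let $\Lambda=\diag(h_1,\dots,h_n)$, $h_1\le\dots\le h_n$. Suppose that $V'=(\Lambda+E(t))V$ and $V(0)=I$, where $E$ is real and continuous and $\int_0^T\|E(t)\|dt\le1/4$. Then
\[
2^{-1/2}\le e^{-Th_q}\sigma_q(V(T))\le2^{1/2},\quad q=1,\dots,n.
\]
\end{lemma}

\begin{proof}
Replacing $\Lambda$ by $\Lambda-h_qI$, we may assume $h_q=0$. Let $\Xi$ be diagonal, with entries $-1$ in the positions before $q$ and $1$ elsewhere. Let $\alpha(t)=4\int_0^t\|E(s)\|ds\in[0,1]$. Then $(\Xi+\alpha I)\Lambda\ge0$. For $x(t)=V(t)x_0$,
\[
\frac d{dt}\langle x,(\Xi+\alpha I)x\rangle\ge\big(4-2(1+\alpha)\big)\|E\|\,\|x\|^2\ge0.
\]
If $x_0$ is supported on the positions $q,\dots,n$, this gives $\|x_0\|^2\le2\|x(T)\|^2$. The Courant--Fischer principle yields the lower bound. The upper bound follows by applying the lower bound to $(V^*)^{-1}$, whose generator is $-\Lambda-E^*$.
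\end{proof}

\subsection{Hiding a covariance perturbation}

Because of long memory, the perturbations in our lower bounds need not be small in operator norm. The following truncated second moment argument needs only a Frobenius bound.

\begin{lemma}\label{l:hide}
Let $u$ be uniform on $\{\pm r^{-1/2}\}^r$. If $\Psi(\Sigma_1,\Sigma_2)\le r/200$, then $\mathcal N(0,\Sigma_1\otimes I_r)$ is within $1/2$ in total variation of the mixture over $u$ of the laws $\mathcal N(0,\Sigma_1\otimes I_r+(\Sigma_2-\Sigma_1)\otimes uu^*)$.
\end{lemma}

\begin{proof}
Let $e_j>-1$ be the eigenvalues of $\Sigma_1^{-1/2}(\Sigma_2-\Sigma_1)\Sigma_1^{-1/2}$. Then
\[
\sum_je_j^2+\sum_j\frac{e_j^2}{(1+e_j)^2}\le\frac r{200}.
\]
After a linear change of variables, we observe vectors $y_j\in\R^r$. They are independent standard normal under the first law, whose expectation we denote by $\E_0$. Under the second law, given $u$, they are independent $\mathcal N(0,I+e_juu^*)$. For $e_j>0$, realize the latter as a standard normal vector plus $\sqrt{e_j}\,g_ju$, with independent standard normal scalars $g_j$. The event
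\[
\mathcal G=\Big\{\sum_{e_j>0}e_j^2g_j^2\le r/20\Big\}
\]
has probability at least $0.9$. Let $\Phi$ be the average over $(u,g)$ of $1_{\mathcal G}$ times the likelihood ratio given $(u,g)$. Then $\E_0\Phi\ge0.9$. With an independent copy $(u',g')$ and $\varrho=\langle u,u'\rangle$,
\[
\E_0\Phi^2\le\E\Big[1_{\mathcal G}\exp\Big(\varrho\sum_{e_j>0}e_jg_jg_j'\Big)\prod_{e_j<0}(1-e_j^2\varrho^2)^{-1/2}\Big].
\]
On $\mathcal G$, the mean of the exponential over $g'$ is at most $e^{r\varrho^2/40}$. For $e_j<0$, we have $-\log(1-e_j^2\varrho^2)\le e_j^2\varrho^2/(1+e_j)^2$, so the product is at most $e^{r\varrho^2/400}$. Since $\sqrt r\varrho$ is sub-Gaussian with parameter one,
\[
\E_0\Phi^2\le\E e^{0.03r\varrho^2}\le0.94^{-1/2}<1.05.
\]
Thus $\E_0(1-\Phi)^2\le1/4$. The likelihood ratio of the mixture is at least $\Phi$, so the total variation distance is at most $\E_0(1-\Phi)_+\le1/2$.
\end{proof}

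\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Abry, P., Boniece, B. C., Didier, G. and Wendt, H. (2023), `Wavelet eigenvalue regression in high dimensions', \emph{Statistical Inference for Stochastic Processes} \textbf{26}; arXiv:2108.03770.
\item Abry, P., Boniece, B. C., Didier, G. and Wendt, H. (2024), `On high-dimensional wavelet eigenanalysis', \emph{Annals of Applied Probability} \textbf{34}; arXiv:2102.05761.
\item Abry, P. and Didier, G. (2018a), `Wavelet estimation for operator fractional Brownian motion', \emph{Bernoulli} \textbf{24}, 895--928.
\item Abry, P. and Didier, G. (2018b), `Wavelet eigenvalue regression for $n$-variate operator fractional Brownian motion', \emph{Journal of Multivariate Analysis} \textbf{168}, 75--104; arXiv:1708.03359.
\item Abry, P., Didier, G. and Li, H. (2019), `Two-step wavelet-based estimation for Gaussian mixed fractional processes', \emph{Statistical Inference for Stochastic Processes} \textbf{22}, 157--185.
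\item Abry, P., Didier, G., Orejola, O. and Wendt, H. (2024), `On the empirical spectral distribution of large wavelet random matrices based on mixed-Gaussian fractional measurements in moderately high dimensions', arXiv:2401.02815.
\item Abry, P., Didier, G., Orejola, O. and Wendt, H. (2025), `A spectral clustering-type algorithm for the consistent estimation of the Hurst distribution in moderately high dimensions', arXiv:2501.18115.
\item Cai, T., Ma, Z. and Wu, Y. (2015), `Optimal estimation and rank detection for sparse spiked covariance matrices', \emph{Probability Theory and Related Fields} \textbf{161}, 781--815.
\item Coeurjolly, J.-F. (2001), `Estimating the parameters of a fractional Brownian motion by discrete variations of its sample paths', \emph{Statistical Inference for Stochastic Processes} \textbf{4}, 199--227.
\item Didier, G. and Pipiras, V. (2011), `Integral representations and properties of operator fractional Brownian motions', \emph{Bernoulli} \textbf{17}, 1--33.
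\item Istas, J. and Lang, G. (1997), `Quadratic variations and estimation of the local H\"older index of a Gaussian process', \emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques} \textbf{33}, 407--436.
\item Kallman, R. R. and Rota, G.-C. (1970), `On the inequality $\|f'\|^2\le4\|f\|\,\|f''\|$', in \emph{Inequalities II}, Academic Press, 187--192.
\item Kong, W. and Valiant, G. (2017), `Spectrum estimation from samples', \emph{Annals of Statistics} \textbf{45}, 2218--2247.
\item Lucas, C.-G., Didier, G., Wendt, H. and Abry, P. (2023), `Multivariate selfsimilarity: multiscale eigenstructures for selfsimilarity parameter estimation', arXiv:2311.03247.
\item Newman, D. J. (1964), `Rational approximation to $|x|$', \emph{Michigan Mathematical Journal} \textbf{11}, 11--14.
\item Vershynin, R. (2018), \emph{High-Dimensional Probability}, Cambridge University Press.
\end{list}

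\end{document}
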